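\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\bf\Large Lagrangian mean curvature flows that shrink to a point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\bf Abstract} \ Consider the mean curvature flow of a closed immersed Lagrangian in $\C^n$ whose loops of Maslov index zero enclose a discrete set of symplectic areas. We show that the flow can shrink to a point at time $T$ only if its initial area class equals $\pi T$ times its Maslov class. In all other cases we bound the diameter from below. Nothing is assumed about the singularity. In particular, an embedded Lagrangian torus in $\C^2$ that is not monotone never shrinks to a point. We also prove a local version at arbitrary singularities in K\"ahler-Einstein manifolds.

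\section{Introduction}

The singularities of the Lagrangian mean curvature flow are constrained by two cohomology classes. Let $L$ be a closed connected $n$-manifold and let $F_0:L\to\C^n$ be a Lagrangian immersion. The smooth solution of
\begin{equation}\label{mcf}
\frac{\partial F}{\partial t}=H,\qquad F|_{t=0}=F_0
\end{equation}
exists on a finite maximal interval $[0,T)$ and remains Lagrangian \cite{Sm}. A loop $\gamma$ in $L$ has a Maslov index $\mu(\gamma)\in\Z$, and $F_t(\gamma)$ encloses a symplectic area $a_t(\gamma)$. The resulting classes in $H^1(L,\R)$ satisfy
$$a_t=a_0-\pi t\mu .$$

If $\mu=0$, the area class is constant. Neves \cite{N1} proved that the tangent flows at a singularity are then unions of special Lagrangian cones.

If $a_0=\pi T_*\mu$ for some $T_*>0$, the immersion is called monotone. Closed self-shrinkers are of this kind. Monotone flows were studied by Groh, Schwarz, Smoczyk and Zehmisch \cite{GSSZ} and by Neves \cite{N2}. They may become singular before $T_*$, in which case the tangent flows are again unions of special Lagrangian cones \cite{N2}.

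We say that the flow \emph{shrinks to a point} if the diameter of $F_t(L)\subset\C^n$ tends to $0$ as $t\to T$. One would like to read off from the initial classes when this is possible.

\begin{question}\label{question}
If the flow \eqref{mcf} shrinks to a point at time $T$, must $a_0=\pi T\mu$?
\end{question}

We have not seen the question stated in this generality. The answer is clearly yes for curves, and for flows that converge smoothly after rescaling to a closed self-shrinker. In general there are two difficulties. First, the tangent flow need not retain the topology of $L$. The Whitney sphere shrinks to a point through a Type II singularity whose tangent flow is a double plane \cite{SS}, \cite{Vn}, and loops can run through parts of $L$ that no tangent flow records. Second, symplectic rigidity does not force a small Lagrangian to have a small area class. Hind and Opshtein \cite{HO} showed that the product of two circles of areas $1$ and $x\geq 2$ is Hamiltonian isotopic to a torus in a ball whose size is independent of $x$.

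Put
\begin{equation}\label{defb}
b=\inf\{a_0(\gamma)\ |\ \mu(\gamma)=0,\ a_0(\gamma)>0\}\in[0,\infty],
\end{equation}
where $\inf\emptyset=\infty$. We call $F_0$ \emph{rational} if $b>0$. This holds if $a_0$ is a real multiple of an integral class, and it holds if $a_0$ is a multiple of $\mu$. For $\mu=0$ it is the rationality condition of \cite{N1}. We answer Question \ref{question} for all rational immersions.

\begin{theorem}\label{main1}
Let $F_0:L\to\C^n$ be a rational Lagrangian immersion. If its mean curvature flow shrinks to a point at time $T$, then $a_0=\pi T\mu$. Thus either $\mu\ne0$, $F_0$ is monotone and $T=T_*$, or $F_0$ is exact with zero Maslov class.
\end{theorem}

This is a consequence of a quantitative estimate. By Huisken's monotonicity formula \cite{Hu}, there is a constant $\Lambda$, depending only on $F_0$, such that
\begin{equation}\label{ratio}
\vol\big(F_t^{-1}(B_\rho(p))\big)\leq\Lambda\rho^n
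\end{equation}
for all $t\in[0,T)$ and all balls $B_\rho(p)$.

\begin{theorem}\label{main2}
There is a constant $C=C(n,\Lambda)$ such that the following hold along the flow \eqref{mcf} for every $t\in(0,T)$.
\begin{enumerate}
\item If $0<b<\infty$, then $(\diam F_t(L))^2\geq\min\{t,\ b/C\}$.
\item If $\mu\neq0$ and $a_0=\pi T_*\mu$ with $T_*\in\R$, then $(\diam F_t(L))^2\geq\min\{t,\ |T_*-t|/C\}$.
\end{enumerate}
\end{theorem}

Rationality is automatic when the kernel of $\mu$ on $H_1(L,\Z)$ has rank at most one. Moreover, a closed orientable embedded Lagrangian surface in $\C^2$ is a torus, and its Maslov class is nonzero \cite{Vt}, \cite{P}. So Question \ref{question} has a complete answer in the following cases.

\begin{corollary}\label{cor}
Suppose that $b_1(L)\leq1$, or that $b_1(L)=2$ and $\mu\neq0$. If the flow \eqref{mcf} shrinks to a point at time $T$, then $a_0=\pi T\mu$. In particular, the flow starting at a closed orientable embedded Lagrangian surface in $\C^2$ can shrink to a point only if the surface is monotone.
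\end{corollary}

Our argument is local, and so it applies to every singularity and to curved ambient spaces. In a K\"ahler-Einstein manifold, $a_t$ and $\mu$ are functions of relative $2$-cycles, $b$ is defined using these cycles, and a small loop is filled in by a small disc. Details are given in Section 2.

\begin{theorem}\label{main3}
Let $F:L\times[0,T)\to M$, $T<\infty$, be a rational Lagrangian mean curvature flow that stays in a compact subset of a K\"ahler-Einstein manifold $M$. Then there is $r_1>0$ such that
$$a_T(\gamma)=0$$
whenever $T-r_1^2<t<T$ and $\gamma$ is a loop with $\diam F_t(\gamma)\leq r_1$. Furthermore, either $a_t(\gamma)=\mu(\gamma)=0$ for all such $t$ and $\gamma$, or there is a relative class $D$ with $a_T(D)=0$ and $1\leq\mu(D)\leq C(n,\Lambda)$.
\end{theorem}

In $\C^n$ the last alternative confines $T$ to a discrete set determined by $F_0$. For any other $T$, the flow near time $T$ is exact and has zero Maslov class in every ball of a fixed radius.

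The proofs use the function of Neves \cite{N1} that combines a primitive of the Liouville form with the Lagrangian angle. Together with the angle, it maps the flow locally to the quotient of $\R^2$ by the group of pairs $(a_t,\mu)$. We show that the flow has a definite volume near each value of this map, and then compare with \eqref{ratio}. The new ingredient is a version of Brakke's clearing-out lemma \cite{B} that is localized in the Lagrangian angle as well as in space, although the gradient of the angle is unbounded.

\begin{remark}
The dependence on $b$ and on $T_*-t$ in Theorem \ref{main2} is optimal up to the constant. A product of two circles of different radii collapses to a circle of squared diameter $4b/\pi$, and the Clifford torus has squared diameter $8n(T_*-t)$. The converse of Theorem \ref{main1} fails for individual flows, by the examples in \cite{N2}. On tori it holds at the level of classes: every monotone pair $(a_0,\mu)$ with $\mu\neq0$ is realized by a product of multiply covered circles of equal radii, which is a self-shrinker.
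\end{remark}

\begin{remark}
We do not settle Question \ref{question} when $b=0$, that is, when the areas of the loops of Maslov index zero are dense in $\R$.
\end{remark}

\section{Symplectic area and Maslov index}

From now on $(M,J,\omega)$ is a K\"ahler manifold of complex dimension $n$ with Ricci form $\kappa\omega$, where $\omega(X,Y)=\langle JX,Y\rangle$. The map $F:L\times[0,T)\to M$ is a Lagrangian mean curvature flow with $T<\infty$ whose image is relatively compact. This includes all the flows \eqref{mcf}. We write
$$\sigma=\omega(H,\cdot)|_L,\qquad \Box=\frac{\partial}{\partial t}-\Delta,$$
where $\Delta$ is the Laplacian of the induced metric. Then $|\sigma|=|H|$, the volume form satisfies $\partial_t\,d\!\vol=-|H|^2d\!\vol$, and $F^*\omega=dt\wedge\sigma$ on $L\times[0,T)$.

Let $\Omega_L$ be the unit section of $F^*K_M$ that restricts to the volume form on each time slice. It is defined up to sign, so $\nabla\Omega_L=\sqrt{-1}\,\alpha\otimes\Omega_L$ defines a global real $1$-form $\alpha$ on $L\times[0,T)$. The following identities are standard (see \cite{Sm}).

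\begin{lemma}\label{alpha}
We have $\alpha=\sigma+(\dv\sigma)\,dt$ and $d\alpha=\kappa F^*\omega$.
\end{lemma}

\begin{proof}
Take coordinates on $L$ such that the vectors $X_i=\partial_iF$ are orthonormal at a given point. Differentiate $\Omega_L(X_1,\dots,X_n)=\sqrt{\det\langle X_i,X_j\rangle}$ in a direction $Y$. The imaginary part gives $\alpha(Y)=-\sum_i\langle\nabla_YX_i,JX_i\rangle$. For $Y=\partial_k$, the symmetry of $\langle\nabla_kX_i,JX_j\rangle$ in all three indices gives $\alpha(Y)=\langle JH,X_k\rangle$. For $Y=\partial_t$ we get $\sum_i\langle\nabla_i(JH),X_i\rangle=\dv\sigma$. The second identity holds because the curvature of $K_M$ is $\sqrt{-1}\,\kappa\omega$.
\end{proof}

A \emph{relative cycle} is a pair $(c,D)$, where $c$ is an integral $1$-cycle in $L\times[0,T)$ and $D$ is an integral $2$-chain in $M$ with $\partial D=F_*c$. Their classes form the relative homology group $G=H_2(F,\Z)$. Every class has a representative with $c$ in any prescribed time slice. If $M=\C^n$, then $G=H_1(L,\Z)$.

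For $t_0\in[0,T]$ put
$$\tau(t)=\int_{t_0}^te^{-\kappa(s-t_0)}ds.$$
Since $\tau'+\kappa\tau=1$, Lemma \ref{alpha} gives $d(\tau\alpha)=F^*\omega$. By Stokes' theorem,
\begin{equation}\label{periods}
a_{t_0}(c,D)=\int_D\omega-\int_c\tau\alpha,\qquad
\mu(c,D)=\frac1\pi\Big(\kappa\int_D\omega-\int_c\alpha\Big)
\end{equation}
are homomorphisms on $G$. When $c$ lies in the slice $t=t_0$, the first is the symplectic area of $D$. The second takes integer values, because $\Omega_L^{\otimes2}$ trivializes $K_M^{\otimes2}$ along $c$. It is the Maslov index \cite{CG}. Placing $c$ in the slice at time $t$, we find
\begin{equation}\label{evol}
a_{t_0}=\tau'(t)\,a_t+\pi\tau(t)\,\mu .
\end{equation}

\begin{definition}
The \emph{period group} at time $t$ is
$$\Gamma_t=\{(a_t(D),\mu(D))\ |\ D\in G\}\subset\R\times\Z.$$
We define $b$ by \eqref{defb}, with the infimum taken over $G$, and call the flow rational if $b>0$.
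\end{definition}

For the rest of the paper the flow is rational. Put $b_t=e^{\kappa t}b$. By \eqref{evol},
\begin{equation}\label{kernel}
\Gamma_t\cap(\R\times\{0\})=b_t\Z\times\{0\},
\end{equation}
where $b_t\Z=\{0\}$ if $b=\infty$. In particular $\Gamma_t$ is a discrete subgroup of $\R^2$.

We next fix a scale $r_0$. If $M=\C^n$, we take $r_0=\infty$. Otherwise, embed a relatively compact neighborhood of the image of $F$ isometrically in a Euclidean space, with bounded second fundamental form. There $F$ is a mean curvature flow with a bounded forcing term, so the monotonicity formula still gives \eqref{ratio} for $\rho\leq1$, with $\Lambda$ now depending also on $T$ and on this neighborhood (see \cite{W}). Choose $r_0\leq1/4$ so small that, for every $r\leq r_0$, the following hold after the metric and time are multiplied by $r^{-2}$.

\begin{enumerate}
\item[(a)] We have $|\kappa|\leq1$, and $B_{10}(p)$ is a convex normal ball for each $p$ in the image of $F$. On $B_4(p)$, the normal coordinates $x$ and the radial primitive $\lambda$ of $\omega$ satisfy
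$$|\nabla x|+|\nabla^2x|+|\lambda|+|\nabla\lambda|\leq C(n).$$
\item[(b)] The Euclidean mean curvature of $F_t$ is at most $|H|+1$.
\end{enumerate}

By (b) and the Michael-Simon inequality \cite{MS}, there is $S=S(n)$ such that
\begin{equation}\label{sobolev}
\|h\|_{L^{n/(n-1)}}\leq S\int\big(|\nabla h|+|H|h+h\big)
\end{equation}
for every compactly supported Lipschitz function $h\geq0$ on any covering space of an open subset of a time slice. For $n=1$ the left side is the supremum norm, and the inequality follows from Fenchel's theorem.

A loop $\gamma$ with $\diam F_t(\gamma)\leq r_0$ determines a class in $G$, obtained by filling it in a convex ball as in (a). We denote this class by $\gamma$ as well.

\section{Clearing out in the Lagrangian angle}

In this section and the next two, we fix $t_0\in(0,T)$, a radius $0<r\leq\min\{r_0,\sqrt{t_0}\}$, and a loop $\gamma$ with $\diam F_{t_0}(\gamma)\leq r$. We rescale and translate time so that $r=1$ and $[t_0-r^2,t_0]$ becomes $[0,1]$. Symplectic areas are divided by $r^2$, while $\mu$ and $\Lambda$ are unchanged.

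\begin{lemma}\label{clear}
Let $\mathcal N$ be a covering space of a relatively open subset of $L\times[0,1]$, with time slices $N_t$. Let $\theta:\mathcal N\to\R$ and $v:\mathcal N\to\R^{2n+1}$ be smooth. Suppose that $K=\{|\theta|\leq8,\ |v|\leq2\}$ is compact and that, for a constant $B$,
$$|\nabla\theta|\leq|H|+B,\qquad|\Box\theta|+|\nabla v|+|\Box v|\leq B\qquad\text{on }K.$$
If $\theta$ and $v$ both vanish at some point of $N_1$, then
$$\int_0^1\vol(K\cap N_t)\,dt\geq\varepsilon$$
for a constant $\varepsilon=\varepsilon(n,B)>0$.
\end{lemma}

\begin{proof}
We use a De Giorgi iteration. Constants $C$ in this proof depend only on $n$ and $B$. For $j\geq0$ put
$$\rho_j=7+2^{-j},\qquad K_j=\{|\theta|\leq\rho_j,\ |v|\leq1+2^{-j}\},\qquad t_j=1-2^{-j},$$
$$V_j(t)=\vol(K_j\cap N_t),\qquad A_j=\sup_{t_j\leq t\leq1}V_j(t).$$

Fix $j$. Let $c=\pi/(2\rho_j)$, so that $c<1/4$. Let $\chi(s)=\cos(cs)$ for $|s|\leq\rho_j$ and $\chi(s)=0$ otherwise. Let $\psi$ be a smooth function of $v$ with values in $[0,1]$, equal to $1$ for $|v|\leq1+2^{-j-1}$ and supported in $|v|<1+2^{-j}$. We choose it so that $|\nabla\psi|^2+|\Box\psi|\leq C4^j$ on $K$. The function $\varphi=\chi(\theta)\psi$ is supported in $K_j$, and
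\begin{equation}\label{lower}
0\leq\varphi\leq1,\qquad\varphi\geq2^{-j-4}\ \text{ on }K_{j+1}.
\end{equation}

Where $|\theta|<\rho_j$ we have $\chi''=-c^2\chi$, and therefore
$$\Box\varphi^2=\psi^2\big(2\chi\chi'\Box\theta-2\chi'^2|\nabla\theta|^2+2c^2\chi^2|\nabla\theta|^2\big)+\chi^2\Box\psi^2-8\chi\chi'\psi\langle\nabla\theta,\nabla\psi\rangle .$$
The last term is at most $\chi'^2\psi^2|\nabla\theta|^2+16|\nabla\psi|^2$. Since $c<1/4$, we also have $2c^2|\nabla\theta|^2\leq\frac14(|H|^2+B^2)$. Hence
$$\Box\varphi^2-|H|^2\varphi^2\leq-\chi'^2\psi^2|\nabla\theta|^2-\tfrac34|H|^2\varphi^2+C4^j\,\mathbf 1_{K_j}.$$
This is where the width of the interval of angles matters: the concavity of $\chi$ is absorbed by the decay of the volume form. In addition,
$$|\nabla\varphi|^2\leq2\chi'^2\psi^2|\nabla\theta|^2+C4^j\,\mathbf 1_{K_j}.$$

The function $\varphi^2$ is $C^{1,1}$ with compact support. Its first derivatives vanish on $\{|\theta|\geq\rho_j\}$, so on each slice $\Box\varphi^2=0$ almost everywhere in that set. Put
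$$y(t)=\int_{N_t}\varphi^2,\qquad E(t)=\int_{N_t}\big(|\nabla\varphi|^2+|H|^2\varphi^2+\varphi^2\big).$$
Then $y'=\int_{N_t}(\Box\varphi^2-|H|^2\varphi^2)$, and we obtain
\begin{equation}\label{energy}
y'+\tfrac12E\leq C4^jV_j(t).
\end{equation}
H\"older's inequality and \eqref{sobolev} with $h=\varphi^2$ give $y\leq3SV_j^{1/n}y^{1/2}E^{1/2}$, that is,
\begin{equation}\label{fk}
y\leq9S^2V_j^{2/n}E.
\end{equation}

The slice $K_j\cap N_1$ contains the nonempty open set $\{|\theta|<7,\ |v|<1\}\cap N_1$. So the numbers $A_j$ have a positive lower bound. By \eqref{energy} and \eqref{fk}, on $[t_j,1]$ we have
$$y'+\frac{y}{18S^2A_j^{2/n}}\leq C4^jA_j,\qquad y(t_j)\leq A_j.$$
Integrating and using $e^{-s}\leq1/s$, we get for $t\geq t_{j+1}$
$$y(t)\leq A_j\exp\Big(-\frac{2^{-j-1}}{18S^2A_j^{2/n}}\Big)+C4^jA_j^{1+2/n}\leq C4^jA_j^{1+2/n}.$$
With \eqref{lower} this yields
\begin{equation}\label{iterate}
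A_{j+1}\leq C16^jA_j^{1+2/n}.
\end{equation}

Suppose now that $\int_0^1V_0\,dt<\varepsilon$, and take $j=0$ above. Then $y\leq2\varepsilon$ at some time in $[0,\frac12]$. By \eqref{energy}, $y\leq C\varepsilon$ on $[\frac12,1]$, and so $A_1\leq C\varepsilon$. If $\varepsilon$ is small enough, \eqref{iterate} and induction give $A_j\leq4^{-n(j-1)}A_1$ for all $j\geq1$. This contradicts the positive lower bound for $A_j$.
\end{proof}

We now construct the functions to which the lemma will be applied. Choose $p\in F_1(\gamma)$, let $x$ and $\lambda$ be as in (a), and put
$$\mathcal U=F^{-1}(B_4(p))\cap(L\times[0,1]),\qquad\Gamma=\Gamma_1.$$
Take $\tau$ with $\tau(1)=0$. On $[0,1]$ we have $|\tau|<2$ and $0<\tau'<3$. The $1$-forms
$$F^*\lambda-\tau\alpha,\qquad\frac1\pi(\kappa F^*\lambda-\alpha)$$
are closed on $\mathcal U$. Every loop in $\mathcal U$ bounds in $B_4(p)$, so by \eqref{periods} its pair of periods belongs to $\Gamma$. Integrating the two forms on each component of $\mathcal U$ gives a smooth map
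$$\Psi:\mathcal U\to\R^2/\Gamma .$$
Let $m$ be the push-forward of $d\!\vol\,dt$ by $\Psi$, and let $\widetilde m$ be its $\Gamma$-periodic lift to $\R^2$. By \eqref{ratio},
\begin{equation}\label{total}
m(\R^2/\Gamma)\leq4^n\Lambda.
\end{equation}
Parametrize $\gamma$ by $\R/\Z$. The loop $\Psi(\gamma(s),1)$ lifts to a continuous path $\zeta:\R\to\R^2$ with
\begin{equation}\label{path}
\zeta(s+1)=\zeta(s)+P,\qquad P=(a_1(\gamma),\mu(\gamma)).
\end{equation}

\begin{proposition}\label{mass}
Let $Q=[-20,20]^2$. There is $\varepsilon=\varepsilon(n)>0$ such that $\widetilde m(\zeta(s)+Q)\geq\varepsilon$ for every $s\in\R$.
\end{proposition}

\begin{proof}
Consider the covering space
$$\mathcal N=\{(z,\xi)\in\mathcal U\times\R^2\ |\ \xi\equiv\Psi(z)\bmod\Gamma\}$$
of $\mathcal U$. The push-forward of $d\!\vol\,dt$ by $\xi$ is $\widetilde m$. Define real functions $u$ and $\theta$ on $\mathcal N$ by $\xi-\zeta(s)=(u,\theta/\pi)$, so that
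$$du=F^*\lambda-\tau\alpha,\qquad d\theta=\kappa F^*\lambda-\alpha .$$
In $\C^n$, up to normalization, $\theta$ is the Lagrangian angle and $u$ is the function used in \cite{N1}. The gradients of both involve $H$, but that of $w=u-\tau\theta$ does not. Indeed,
$$dw=\tau'(F^*\lambda-\theta\,dt).$$
Write $\tr_L$ for the trace over the tangent space of a time slice. Since $\dv(\lambda|_L)=\tr_L\nabla\lambda+\lambda(H)$, Lemma \ref{alpha} gives
\begin{align*}
|\nabla\theta|&\leq|H|+|\kappa||\lambda|,&\Box\theta&=-\kappa\tr_L\nabla\lambda,\\
|\nabla w|&\leq\tau'|\lambda|,&\Box w&=-\tau'(\tr_L\nabla\lambda+\theta).
\end{align*}
We also have $\Box(x\circ F)=-\tr_L\nabla^2x$.

Put $v=(x\circ F-x(F_1(\gamma(s))),\,w)$. Both $\theta$ and $v$ vanish at the point $((\gamma(s),1),\zeta(s))$ of $N_1$. On $K=\{|\theta|\leq8,\ |v|\leq2\}$, the bounds required in Lemma \ref{clear} hold with $B=B(n)$, by (a). On this set we also have $|x\circ F|\leq3$ and $|u|\leq|w|+|\tau\theta|\leq18$. Thus $K$ is compact and $\xi(K)\subset\zeta(s)+Q$. Lemma \ref{clear} now gives the claim.
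\end{proof}

\section{The case when the period group has no short vector}

Fix an integer $N>4^n\Lambda/\varepsilon$, depending only on $n$ and $\Lambda$, and put $R=82N$. We use the maximum norm on $\R^2$, and call a vector of $\Gamma$ \emph{short} if it is nonzero and has norm at most $R$.

\begin{proposition}\label{noshort}
If $\Gamma$ has no short vector, then $a_1(\gamma)=\mu(\gamma)=0$.
\end{proposition}

\begin{proof}
Suppose that $P\neq0$. By \eqref{path}, the path $\zeta$ is unbounded. So it contains points $\xi_0,\dots,\xi_{N-1}$ with $\|\xi_i-\xi_0\|=41i$. The squares $\xi_i+Q$ are pairwise disjoint and their union has diameter at most $R$. As there is no short vector, this union projects injectively to $\R^2/\Gamma$. Proposition \ref{mass} and \eqref{total} then give $N\varepsilon\leq4^n\Lambda$, contrary to the choice of $N$.
\end{proof}

\section{The case when the period group has a short vector}

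Put $C_0=81\cdot41\cdot NR$.

\begin{proposition}\label{short}
Suppose that $b_1\geq C_0$, where $b_1$ is as in \eqref{kernel} for the rescaled flow, and that $(a_*,\mu_*)$ is a short vector of $\Gamma$. Then $\mu_*\neq0$ and
$$\mu_*\,a_1(\gamma)=a_*\,\mu(\gamma).$$
\end{proposition}

\begin{proof}
Since $b_1>R$, \eqref{kernel} shows that $\mu_*\neq0$. Consider the linear function $\ell(a,k)=\mu_*a-a_*k$ on $\R^2$. For $(a,k)\in\Gamma$, the vector
$$\mu_*(a,k)-k(a_*,\mu_*)=(\ell(a,k),0)$$
lies in $\Gamma$. Hence $\ell(\Gamma)\subset b_1\Z$.

Suppose that $\ell(P)\neq0$. Then $b_1<\infty$, and $\ell$ induces a map $\R^2/\Gamma\to\R/b_1\Z$. By \eqref{path}, $\ell\circ\zeta$ takes every real value. Choose points $\xi_i$ on $\zeta$ with
$$\ell(\xi_i)=81Ri,\qquad0\leq i<41N,$$
and let $Q_i$ be the image of $\xi_i+Q$ in $\R^2/\Gamma$. We have $|\ell|\leq40R$ on $Q$. Since $b_1\geq C_0$, the intervals $\ell(\xi_i+Q)$ are pairwise disjoint modulo $b_1$. Therefore the sets $Q_i$ are pairwise disjoint.

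Two distinct points of $\xi_i+Q$ in the same $\Gamma$-orbit have second coordinates differing by an integer. This integer is nonzero, because $b_1>40$. So the projection $\xi_i+Q\to Q_i$ is at most $41$-to-one, and Proposition \ref{mass} gives $m(Q_i)\geq\varepsilon/41$. Summing over $i$ and using \eqref{total}, we again reach the contradiction $N\varepsilon\leq4^n\Lambda$. Hence $\ell(P)=0$.
\end{proof}

Returning to the original scale, we can combine Propositions \ref{noshort} and \ref{short} as follows.

\begin{theorem}\label{local}
There is $C_0=C_0(n,\Lambda)$ with the following property. Let $t\in(0,T)$ and $0<r\leq r_0$, with $r^2\leq\min\{t,\ b_t/C_0\}$. Let $\gamma$ be a loop with $\diam F_t(\gamma)\leq r$. Then either $a_t(\gamma)=\mu(\gamma)=0$, or there is $D\in G$ with
\begin{equation}\label{D}
1\leq\mu(D)\leq C_0,\qquad|a_t(D)|\leq C_0r^2,\qquad\mu(D)\,a_t(\gamma)=a_t(D)\,\mu(\gamma).
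\end{equation}
In both cases,
\begin{equation}\label{iso}
|a_t(\gamma)|\leq C_0r^2|\mu(\gamma)|.
\end{equation}
\end{theorem}

The theorems of the introduction follow from this estimate.

\begin{proof}[\bf Proof of Theorem \ref{main2}]
In $\C^n$ we have $r_0=\infty$ and $b_t=b$. Since $L$ is connected, every class in $G=H_1(L,\Z)$ is represented by a loop. Put $r=\diam F_t(L)$.

In the first case, choose $\gamma$ with $\mu(\gamma)=0$ and $a_t(\gamma)=b$. If $r^2<\min\{t,b/C_0\}$, then \eqref{iso} gives $b=0$, a contradiction.

In the second case $b=\infty$. Choose $\gamma$ with $\mu(\gamma)\neq0$, and note that $a_t(\gamma)=\pi(T_*-t)\mu(\gamma)$. If $r^2<t$, then \eqref{iso} gives $\pi|T_*-t|\leq C_0r^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
The first part of Theorem \ref{main2} forces $b=\infty$, so $a_0$ vanishes on the kernel of $\mu$. If $\mu=0$, this says that $a_0=0$. If $\mu\neq0$, then $a_0=\pi T_*\mu$ for some $T_*\in\R$. Letting $t\to T$ in the second part of Theorem \ref{main2} gives $T_*=T$.
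\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
By \eqref{kernel}, the numbers $a_T(D)$ with $1\leq\mu(D)\leq C_0$ lie in finitely many cosets of $b_T\Z$. So there is $\delta>0$ such that each of them is either zero or at least $\delta$ in absolute value.

If $r_1$ is small, Theorem \ref{local} applies with $r=r_1$ at every $t\in(T-r_1^2,T)$. Let $\gamma$ be a loop with $\diam F_t(\gamma)\leq r_1$. If $a_t(\gamma)=\mu(\gamma)=0$, then $a_T(\gamma)=0$ by \eqref{evol}.

Otherwise there is a class $D$ as in \eqref{D}. By \eqref{evol}, $|a_T(D)|\leq C'r_1^2$ with $C'$ independent of $r_1$, $t$ and $\gamma$. We choose $r_1$ so that $C'r_1^2<\delta$, and conclude that $a_T(D)=0$. By \eqref{D}, both $a_t$ and $\mu$ vanish on the class $\mu(D)\gamma-\mu(\gamma)D$. Hence so does $a_T$, and
$$\mu(D)\,a_T(\gamma)=\mu(\gamma)\,a_T(D)=0.$$
This proves both assertions.
\end{proof}

\end{document}
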